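# I/O-Efficient Planar Range Skyline without Catenation

Claude

*Autonomous unpublished manuscript*

## Abstract

A *top-open range skyline query* asks for the maxima among the points of a planar set that lie in [α₁, α₂] × [β, ∞[. Kejlberg-Rasmussen, Tao, Tsakalidis, Tsichlas and Yoon showed that, for any 0 ≤ ε ≤ 1, a linear-size dynamic structure can report the k maxima in O(log_{2B^ε}(n/B) + k/B^{1−ε}) I/Os and handle updates in O(log_{2B^ε}(n/B)) I/Os, both in the worst case. Their proof rests on confluently persistent, catenable, I/O-efficient priority queues with attrition.

We prove the same theorem using only a B-tree and singly linked lists. The secondary structure is an append-only list that is kept short by running its own query algorithm in the background. Independently of this proof, we give short proofs of their static top-open bounds and of their theorem on catenable priority queues with attrition.

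## 1 Introduction

Let P be a set of n points in the plane, with distinct x-coordinates and distinct y-coordinates. A point *dominates* another if it is both higher and further right. The undominated points of a set form its *skyline*. A *top-open query* specifies a rectangle Q = [α₁, α₂] × [β, ∞[ and asks for the skyline of P ∩ Q, whose size we denote by k.

We work in the external memory model [1], with blocks of B words and a memory that holds a sufficiently large constant number of blocks. A *page* is a group of O(1) blocks, and logarithms are taken to be at least 1. A structure is *linear-size* if it occupies O(1 + n/B) blocks, and *indivisible* if it stores coordinates as atoms. Following [10], it is *SABE* (sort-aware build-efficient) if it can be built in O(1 + n/B) I/Os from points sorted by x-coordinate.

### 1.1 Previous Results

**Internal Memory.** Overmars and van Leeuwen [13] maintain a skyline with a search tree whose nodes represent the skylines of their subtrees. Brodal and Tsakalidis [4] achieve O(log n + k) query time and O(log n) update time for top-open queries. They place partially persistent versions of Sundar's *priority queues with attrition* (PQAs) [15] along the paths of a tournament tree.

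**External Memory.** Kejlberg-Rasmussen et al. [10], building on [11, 16], obtained optimal static structures and the dynamic trade-off in the abstract. We know of no other proof of this trade-off. Theirs has three layers:

1. a buffered PQA that supports catenation, governed by nine invariants;
2. confluent persistence, obtained from the functional catenable deques of Kaplan and Tarjan [9];
3. a second case analysis, showing that the queues of all children of a node can be catenated without I/Os once certain records are in memory.

### 1.2 Our Results

**Dynamic Range Skyline.** Our main result is a self-contained proof of the dynamic theorem [10, Theorem 4] that uses none of these layers (Section 2). It rests on two observations.

First, catenation is unnecessary. A node appends to the list of at most one child and merely *points* to the lists of the others. Every pointer is preceded by B^{1−ε} points, which pay for following it.

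Second, the lists need no deletions and no balancing rules. Appended data is left unprocessed, while the query algorithm runs in the background to produce a clean copy. Nothing in a list is ever overwritten, so persistence is automatic.

Several ingredients are borrowed. The base tree, its parameters and the use of buffered pointers come from [10, 13]. Extending a list along a tree path and reporting recursively comes from [4]. Bounding an unprocessed suffix by a clean prefix is Sundar's idea [15], and charging a scan to the output is filtering search [5]. Recomputing in the background is global rebuilding [6, 12].

**Static Range Skyline and Catenable PQAs.** Sections 3 and 4 reprove the other top-open and queue theorems of [10]. Section 2 does not depend on them.

| Result in [10] | Tools used in [10] | Here |
|---|---|---|
| Dynamic top-open (Thm. 4) | the three layers above | append-only lists (Theorem 1) |
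| Static top-open (Thms. 1, 2, Cor. 1) | persistent B-trees, ray dragging, fusion trees | one blocked tree (Theorem 2) |
| Catenable PQA (Thm. 3) | buffers handled inside every case | buffers added afterwards (Theorem 3) |

We do not revisit the anti-dominance lower bounds of [10] or its 4-sided structure. The latter uses the dynamic theorem as a black box, so it can be built on Theorem 1.

## 2 Dynamic Top-Open Structure

Fix 0 ≤ ε ≤ 1, and set a = ⌈2B^ε⌉ and b = ⌈B^{1−ε}⌉. Then b ≤ B and ab ≤ 6B.

### 2.1 Ledgers

A *token* is an object of O(1) words with a real *height*. The tokens of a sequence X will always have distinct heights. Let top(X) be the largest height, or −∞ if X is empty.

A token of X is *visible* if it is higher than all later tokens. Let sky(X, β) be the subsequence of visible tokens of height at least β, and put sky(X) = sky(X, −∞). These sequences are decreasing in height. Deleting invisible tokens does not change the set of visible ones.

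A *batch* is a nonempty sequence of at most 24B tokens. A *packed list* is a linked list of pages in which every page, except possibly the first, holds exactly B tokens.

**Lemma 1.** *A concatenation X of batches can be stored in a* ledger *that supports the following operations.*

- *Append(X, r) returns a ledger for X·r, for a batch r, in O(1) I/Os. It writes only to newly allocated blocks, so the ledger for X stays valid.*
- *Scan(X, β) writes sky(X, β) to a packed list in O(1 + t/B) I/Os, where t is the length of the output.*

*Proof.* A ledger consists of a decreasing packed list L and two lists R₁, R₂ of batches, each linked from newest to oldest, such that sky(L·R₁·R₂) = sky(X). Its header stores the three addresses, top(R₁), top(R₂), and the state of a suspended *job*, described below. In the empty ledger all three lists are empty.

Let τ = top(R₁), let g be the number of tokens of L higher than τ, and let G = 1 + ⌊g/B⌋. We maintain two invariants.

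- **(I1)** top(R₂) ≤ τ.
- **(I2)** Each of R₁ and R₂ has at most G batches.

**Scan.** There are two steps.

1. Read L from the front until it ends or a token lower than max(β, τ) appears. Push a copy of each page read onto a linked stack.
2. Sweep from right to left through R₂, then R₁, then the stacked pages, but skip R₂ and R₁ if τ < β. Keep a token if its height is at least β and it is higher than all tokens swept before it. Prepend the kept tokens to the output through a one-page buffer.

A token that is not swept is either lower than β, or lies in L and is lower than τ, hence invisible. Omitting such tokens does not affect sky(·, β), so the output is correct.

By (I1), every token of L of height at least max(β, τ) is output. Thus L accounts for O(1 + t/B) I/Os. The batches are read only if τ ≥ β. In that case t ≥ g, and by (I2) there are at most 2G = O(1 + t/B) batches.

**The job.** The job is the procedure above, run with β = −∞ and with R₂ ignored. It therefore computes sky(L·R₁). It reads O(G) pages of L and at most G batches, so it takes at most cG I/Os for an absolute constant c. It uses O(1) blocks of memory and writes only to new blocks. Hence we can suspend it by saving its memory in a header, and resume it from that header as often as we like.

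**Append.** Load the header, perform the following two steps, and write a new header.

1. If top(r) > τ, set R₁ = (r), R₂ = ∅, and start a new job. Otherwise add r to R₂.
2. Run the job for c more I/Os. If it terminates with output L′, replace (L, R₁, R₂) by (L′, R₂, ∅) and start a new job.

This takes O(1) I/Os and preserves (I1). Only invisible tokens are discarded: in Step 1, by (I1), the top of r is higher than all of the old R₁ and R₂.

It remains to check (I2). During a job, L, R₁ and G do not change, so the job terminates within G executions of Step 2. The list R₂ is empty when a job starts, and each batch added to it is followed by one such execution. Hence R₂ never has more than G batches.

A job started in Step 1 has one batch in R₁. A job started in Step 2 takes the old R₂ as its R₁, so it suffices that G does not decrease at that moment. Indeed, the g tokens of L higher than τ all belong to L′, and by (I1) the new τ is at most the old one. ∎

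### 2.2 Padded Sequences

We use two kinds of tokens. A *point* has its y-coordinate as its height. A *link* is the address of a previously created ledger for a nonempty sequence X, and has height top(X).

The *expansion* ⟨X⟩ of a sequence is obtained by recursively replacing every link by the sequence that its ledger stands for. Expansions are used only in the analysis. The height of a token is the largest y-coordinate in its expansion.

We list point sets by increasing x-coordinate, so that the skyline of a set S is sky(S). We say that X *represents* S if ⟨X⟩ is a subsequence of S containing sky(S). In that case sky(⟨X⟩) = sky(S), and the tokens of X have distinct heights.

We call X *padded* if every link in X satisfies two conditions:

- it is immediately preceded by b points, and these b + 1 tokens decrease in height;
- its ledger stands for a padded sequence.

**Observation 1.** *(i) If X and X′ represent S and S′, and S lies to the left of S′, then X·X′ represents S ∪ S′. If X represents S, then so does sky(X).*

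*(ii) If X and X′ are padded, then so are X·X′ and sky(X, β).*

*Proof.* The claims on concatenation are immediate. An invisible token expands to dominated points only, which gives the rest of (i). If a link is visible and has height at least β, then the same holds for the b points before it. This gives the rest of (ii). ∎

The next two lemmas show that padded sequences are cheap to expand and cheap to shorten.

**Lemma 2.** *Let X be padded. Given Y = sky(X, β) as a packed list, the k points of sky(⟨X⟩, β) can be reported in O(1 + k/b) I/Os.*

*Proof.* Write Y = z₁ ⋯ z_t. For i < t let βᵢ be the height of zᵢ₊₁, and let β_t = β. Process the tokens in order. If zᵢ is a point, output it. If it is a link to a sequence Xᵢ, call Scan(Xᵢ, βᵢ) and recurse with threshold βᵢ.

Tokens outside Y contribute nothing to sky(⟨X⟩, β). Moreover, βᵢ is the maximum of β and the heights of all tokens after zᵢ in X. So the contribution of zᵢ is exactly sky(⟨zᵢ⟩, βᵢ), and correctness follows by induction.

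A call on a list of t tokens costs O(1 + t/B) I/Os. This includes the Scan that produces the list and the suspension and resumption of the caller. Every list encountered is padded, so it has at least b points per link, and all of its points are output. In total there are therefore at most k/b links and at most 2k tokens. The cost is O(1 + k/b + k/B) = O(1 + k/b). ∎

**Lemma 3.** *Let Y be a decreasing padded sequence of at most 24B tokens. In O(1) I/Os, writing only to new blocks, we can obtain a padded sequence Y′ of at most 2b tokens with ⟨Y′⟩ = ⟨Y⟩.*

*Proof.* If |Y| ≤ 2b, take Y′ = Y. Otherwise there are two cases.

- *There is a link among the first 2b tokens.* Write Y = Y₁·z·Y₂, where z is the first link, pointing to X. Let z′ link to Append(X, Y₂).
- *The first 2b tokens are points.* Write Y = Y₁·Y₂ with |Y₁| = b. Let z′ link to Append(∅, Y₂).

In both cases take Y′ = Y₁·z′. It has at most 2b tokens and the same expansion as Y.

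The batch Y₂ is padded, because it directly follows a link in the first case and begins with b points in the second. So the ledger of z′ stands for a padded sequence. Finally, Y₁ is a decreasing sequence of at least b points, all higher than z′. Hence Y′ is padded. ∎

### 2.3 Final Structure

**Structure.** The base tree is an (a, 2a)-tree [7] on the x-coordinates, with between B and 2B points per leaf. As usual, the root may be smaller. The tree has O(1 + n/B) nodes and h = O(log_{2B^ε}(n/B)) levels. Let P(u) be the set of points below a node u.

Each node u has a *summary* Σ(u), which is a padded sequence of at most 2b tokens representing P(u). An internal node stores the summaries of its children. These amount to at most 4ab ≤ 24B tokens, so they fit in a page.

To compute Σ(u), let X be the points of u if u is a leaf, and the concatenation of its children's summaries otherwise. Then apply Lemma 3 to sky(X). This takes O(1) I/Os, and the result is a valid summary by Observation 1.

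**Space and Construction.** We say that u *owns* the O(1) ledger blocks written while computing Σ(u). The structure has O(1) blocks per node, so it is linear-size. Building it bottom-up from sorted points takes O(1) I/Os per node. By induction, every block reachable from Σ(u) is owned by a node in the subtree of u.

**Updates.** Insert or delete the point and rebalance the base tree in the standard way, in O(h) I/Os. Only O(h) nodes have their subtrees changed: those on the search path, and the siblings involved in rebalancing. Free the blocks that these nodes own, and recompute the summaries of the changed nodes bottom-up, in O(h) I/Os in total.

Every other node has an unchanged subtree, in which no ledger block was freed or overwritten. Its summary therefore remains valid, together with all ledgers and suspended jobs reachable from it.

**Queries.** Search for α₁ and α₂. Let S be the set of points with x-coordinate in [α₁, α₂]. It consists of some points in the at most two leaves reached, together with the subtrees of a consecutive group of children of each internal node on the search paths.

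Concatenate these points and the summaries of these children in x-order. The result X occupies O(h) pages. By Observation 1, it is padded and represents S. One right-to-left sweep computes sky(X, β) in O(h) I/Os. Lemma 2 then reports sky(S, β) in O(1 + k/b) I/Os.

This is the answer to the query, since any point of S that dominates a point of Q lies in Q itself. Throughout, coordinates are only copied and compared. We have proved:

**Theorem 1.** *For any 0 ≤ ε ≤ 1, there is an indivisible, linear-size, SABE dynamic structure on n points in ℝ² that answers top-open queries in O(log_{2B^ε}(n/B) + k/B^{1−ε}) I/Os and supports insertions and deletions in O(log_{2B^ε}(n/B)) I/Os. All bounds hold in the worst case.*

## 3 Static Top-Open Structures

### 3.1 Blocking the Skyline Tree

Let p₁, …, pₙ be the points in x-order, and add a dummy root p₀ = (−∞, +∞). The *parent* of pᵢ is the nearest higher point to its left. The path from pᵢ to the root, excluding the root, is then the skyline of {p₁, …, pᵢ}.

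Blocking a tree for upward traversal is a known technique [8]. Here it can be done directly with the stack sweep of [10].

**Lemma 4.** *There is a linear-size SABE structure that, given i, returns pᵢ and its B nearest ancestors, with their indices, in O(1) I/Os.*

*Proof.* Start with p₀ on a stack. For i = 1, …, n, pop the points lower than pᵢ and then push pᵢ. Right after this push, the stack is the path from pᵢ to the root.

Cut the at most 2n stack operations into chunks of B. For each chunk, write a page holding its operations and the top 2B entries of the stack at its start. An array records, for each i, the page containing the push of pᵢ. With an external stack, all this takes O(1 + n/B) I/Os.

Fewer than B pops precede the push of pᵢ within its chunk. Replaying that page therefore reveals the B nearest ancestors of pᵢ, or all of them if there are fewer. ∎

### 3.2 Queries

**Universe ℝ².** Build a B-tree on the x-coordinates that stores, with each child pointer, the largest y-coordinate below it. We first find the rightmost point p with x_p ≤ α₂ and y_p ≥ β. To do so, search for α₂ and inspect the leaf reached. If p is not there, descend into the rightmost subtree to the left of the search path whose maximum is at least β. This takes O(log_B n) I/Os. If p does not exist, the answer is empty.

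No point of Q lies to the right of p, and p dominates every point to its left that is lower than β. So the answer consists of the points with x ≥ α₁ on the path from p to the root. Lemma 4 retrieves them in O(1 + k/B) I/Os.

**Small Universes.** Suppose the coordinates lie in [U] = {0, …, U − 1}, where U ≥ n and a word has at least log₂ U bits. We use three standard structures, each of O(n) words:

- the position of the maximum in any range of an array can be found in O(1) time [2];
- the ancestor at a given depth of a given tree node can be found in O(1) time [3];
- predecessors among n keys from [U] can be found in O(log log_B U) I/Os [14].

Let pᵢ, …, pⱼ be the points with x-coordinate in [α₁, α₂], assuming there are any. We find i and j by predecessor search, or by table lookup if U = O(n). A range maximum query gives the highest of these points, q. Their skyline is the tree path from q down to pⱼ.

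Store all depths in an array. For s = 1, 2, …, find the ancestor of pⱼ at depth min(depth(q) + sB, depth(pⱼ)) and apply Lemma 4 to it. This lists the path from the top, B new points at a time, in decreasing y-order. Stop after pⱼ or at the first point lower than β. The cost is O(1 + k/B) I/Os.

**Theorem 2.** *Top-open queries on a static set can be answered by a linear-size structure in*

- *O(log_B n + k/B) I/Os in ℝ², where the structure is indivisible and SABE;*
- *O(log log_B U + k/B) I/Os in [U]²;*
- *O(1 + k/B) I/Os in [O(n)]².*

As in [10], optimality follows from the predecessor lower bounds of [14]. If each key x is stored as the point (x, x), then the skyline of the points with x ≤ α is exactly the predecessor of α.

## 4 Catenable Attrition Priority Queues

A catenable PQA holds a set of ordered elements and supports FindMin and DeleteMin. CatenateAndAttrite(Q₁, Q₂) replaces its arguments by {e ∈ Q₁ : e < min Q₂} ∪ Q₂. InsertAndAttrite is the case where Q₂ is a new singleton. Catenation with an empty queue is trivial, so we ignore it.

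An element of a sequence is *live* if it is strictly smaller than all later elements, and *dead* otherwise. Write live(X) for the subsequence of live elements. We store a queue as a sequence whose live elements are its contents. Catenation is then concatenation, and dead elements may be deleted at any time. We put min ∅ = ∞.

### 4.1 Queues without Buffers

The layout below follows the clean, buffer and dirty deques of [10, 15]. We shorten it by dropping the buffers and by using one routine both to catenate queues and to unpack nested ones.

**Lemma 5.** *All operations can be supported in O(1) worst-case time, with O(1) memory cells for each element that was inserted and not returned by DeleteMin.*

*Proof.* A nonempty queue is a triple (C, W, D). Here C and W are lists of elements, D is a list of *rows*, and a row is a nonempty list of nonempty queues. All lists are doubly linked. The queue stands for C·W followed by the sequences of the queues in D.

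Let w(D) be the number of rows plus the number of queues in those rows. The *slack* of the queue is |C| − w(D). All queues, including nested ones, satisfy:

- **(J1)** C·W is increasing, and all elements of C are smaller than min D.
- **(J2)** Minima strictly increase along each row. The first queue of D has a strictly smaller minimum than all the others.
- **(J3)** The slack is at least 1.

Thus the minimum of a queue is the first element of C, and min D is the minimum of the first queue in D.

**Attach(Q, E)** appends to Q a nonempty list E of rows that satisfies (J2). Let e = min E.

1. If e ≤ max C, then W and D are dead. Replace (C, W, D) by (∅, C, E).
2. Otherwise, if e ≤ min D, then D is dead. Replace D by E.
3. Otherwise, replace D by D·E.

In each case (J1) and (J2) hold afterwards, and the slack is at least −w(E).

**Step(Q)** assumes only (J1) and (J2) for Q itself. If min W < min D, it moves the first element of W to the end of C. Otherwise W is empty or dead. It then sets W = ∅ and continues as follows, doing nothing more if D is empty.

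1. *D has at least two rows.* Let U be the last queue of the first row, and V the first queue of the second. If min U < min V, join the two rows. Otherwise delete U, which is dead. By (J2), U is not the first queue of D, so the row stays nonempty.
2. *D has one row.* Remove its first queue Q′. If a nonempty row E remains, call Attach(Q′, (E)). With Q′ now equal to (C′, W′, D′), replace Q by (C·C′, W′, D′).

Step preserves (J1) and (J2). In Case 2 this holds because every element of D exceeds every element of C. The new slack in Case 2 is |C| plus the slack of Q′, which is at least |C| − (w(D) − 1). In the other cases, either |C| grows or w(D) shrinks. So Step raises the slack by at least 1, unless W and D are empty. In that event the slack already equals the number of elements.

To catenate, call Attach on Q₁ with the single row (Q₂), and then call Step three times. For DeleteMin, remove the first element of C and call Step once. Either way, (J3) is restored if the queue is nonempty.

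For the space bound, charge each queue header to the first element of its list C, and each row header to its first queue. Discarded parts need not be reclaimed, since DeleteMin never returns their elements. ∎

### 4.2 Adding Buffers

Fix any 1 ≤ b ≤ B. A *record* is an increasing sequence of between b and 2b elements, stored on disk. Its *key* is its first element.

**Structure.** A buffered queue is a triple (F, K, L). Here F and L are increasing sequences, and K is a queue of records from Lemma 5, compared by key. The triple stands for F, then the live records of K, then L. This is consistent, because a record that is dead in K contains only dead elements.

The *header* holds F, L and the smallest key κ of K. It also counts the insertions that have gone into the queue, and these counts are added on catenation. The queue is *light* if its count is below b, and *heavy* otherwise. A light queue has K empty.

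Between operations, |F| < 3b and |L| < b. Moreover, F is entirely live, and it is nonempty unless the queue is empty. The procedure **Restore** re-establishes these conditions.

1. While |L| ≥ b, catenate its first b elements as a record to the end of K. While |F| ≥ 3b, catenate its last b elements as a record to the front of K.
2. Delete from F all elements that are at least min(κ, min L).
3. Suppose F is now empty. If κ < min L, move the first record of K into F and repeat Step 2, which keeps the record's first element. Otherwise K is empty or dead, so discard it and move L into F.

**Operations.** FindMin returns the first element of F. DeleteMin removes it and calls Restore. To catenate Q₁ and Q₂, apply the first case that fits and then call Restore.

1. *Q₁ is light and Q₂ is heavy.* Form (live(F₁·L₁·F₂), K₂, L₂).
2. *K₂ is empty.* Form (F₁, K₁, live(L₁·F₂·L₂)).
3. *Otherwise*, both queues are heavy. Remove the first record r from K₂. Since F₂ is live and nonempty, live(L₁·F₂)·r is increasing. It has between b and 6b elements, so cut it into O(1) records. Catenate K₁, these records and K₂ into K, and form (F₁, K, L₂).

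Each operation performs O(1) operations of Lemma 5, and hence O(1) I/Os.

**Amortized Cost.** Consider a sequence of operations with n insertions, and keep the headers in memory. A heavy queue that does not arise from another heavy queue uses up b insertions, so at most n/b arise in this way. Hence there are at most n/b catenations of two heavy queues.

Give a light queue the potential |F| + |L|, and a heavy queue the potential |L| + max(0, |F| − 2b). A new singleton adds at most 1, and a catenation of two heavy queues adds O(b). Nothing else raises the total. Each record created by Restore lowers it by b.

So O(n/b) records are created in all. Every I/O accompanies the creation of a record, the removal of a record, or a catenation of two heavy queues. The total cost is therefore O(n/b) I/Os.

**Space.** The records on disk, including discarded ones, hold disjoint sets of at least b elements. None of these elements has been returned by DeleteMin. By Lemma 5, each record accounts for O(1) blocks. This gives:

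**Theorem 3.** *For any 1 ≤ b ≤ B, catenable PQAs support all four operations in O(1) worst-case I/Os. After n insertions and m DeleteMin operations they occupy O((n − m)/b) blocks, in addition to a header of O(b) words per queue. If the headers are kept in memory, the amortized cost is O(1/b) I/Os per operation.*

## References

[1] A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. *CACM* 31(9), 1988.

[2] M. A. Bender and M. Farach-Colton. The LCA problem revisited. *LATIN*, 2000.

[3] M. A. Bender and M. Farach-Colton. The level ancestor problem simplified. *TCS* 321(1), 2004.

[4] G. S. Brodal and K. Tsakalidis. Dynamic planar range maxima queries. *ICALP*, 2011.

[5] B. Chazelle. Filtering search: a new approach to query-answering. *SIAM J. Comput.* 15(3), 1986.

[6] R. Hood and R. Melville. Real-time queue operations in pure LISP. *IPL* 13(2), 1981.

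[7] S. Huddleston and K. Mehlhorn. A new data structure for representing sorted lists. *Acta Informatica* 17, 1982.

[8] D. Hutchinson, A. Maheshwari and N. Zeh. An external memory data structure for shortest path queries. *Discrete Appl. Math.* 126(1), 2003.

[9] H. Kaplan and R. E. Tarjan. Purely functional, real-time deques with catenation. *JACM* 46(5), 1999.

[10] C. Kejlberg-Rasmussen, Y. Tao, K. Tsakalidis, K. Tsichlas and J. Yoon. I/O-efficient planar range skyline and attrition priority queues. *PODS*, 2013. Journal version in *Comput. Geom.* 93:101689, 2021. Theorem numbers refer to arXiv:1306.2815.

[11] C. Kejlberg-Rasmussen, K. Tsakalidis and K. Tsichlas. I/O-efficient dynamic planar range skyline queries. arXiv:1207.2341, 2012.

[12] M. H. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, Springer, 1983.

[13] M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. *JCSS* 23(2), 1981.

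[14] M. Pătraşcu and M. Thorup. Time-space trade-offs for predecessor search. *STOC*, 2006.

[15] R. Sundar. Worst-case data structures for the priority queue with attrition. *IPL* 31(2), 1989.

[16] Y. Tao and J. Yoon. Optimal planar range skyline reporting with linear space in external memory. arXiv:1208.4511, 2012.
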